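# Robust Scheduling on Uniform Machines with Polynomial Migration

Claude

*Autonomous unpublished manuscript*

*Approximation Schemes and Lower Bounds for Makespan and Machine Covering*

**Abstract.** We study online scheduling on $m$ uniform machines, both to minimize the makespan ($Q||C_{\max}$) and to maximize the minimum completion time ($Q||C_{\min}$). Jobs arrive over time and may be reassigned, provided that the total size reassigned is at most $\beta$ times the total size that has arrived. The recent schemes of Brinkop, Fischer and Jansen incur an additive error and use a factor $\beta$ exponential in $1/\varepsilon$.

We show that a polynomial factor suffices for both objectives, with no additive error and no assumption on sizes or speeds. For $Q||C_{\max}$ we give a randomized efficient approximation scheme whose schedule is always $(1+\varepsilon)$-approximate, with $\beta=O(\varepsilon^{-6}\log^6\varepsilon^{-1})$ in expectation. The factor must be exponential in a power of $1/\varepsilon$ if the algorithm is deterministic, if migration is not amortized, or if jobs may depart.

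For $Q||C_{\min}$ we give a deterministic scheme with $\beta=O(1/\varepsilon)$ and show that this is optimal. If jobs may depart, no factor $\beta$ achieves a competitive ratio below $m$. This answers the question of Brinkop, Fischer and Jansen for machine covering in the negative.

## 1 Introduction

We consider online versions of two classical problems on uniform machines. There are $m$ machines with speeds $s_1\ge\dots\ge s_m>0$, and job $j$ has size $p_j>0$. A *schedule* assigns each job to a machine. The *load* of a machine is the total size of its jobs, and its *completion time* is its load divided by its speed. In $Q||C_{\max}$ we minimize the largest completion time. In $Q||C_{\min}$, also called machine covering, we maximize the smallest.

In the *permanent* setting, one job is inserted at each step. In the *dynamic* setting, a step may also remove a job. An algorithm is *$\alpha$-competitive* if after every step its objective value is within a factor $\alpha$ of the optimum for the current jobs.

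Ratios close to $1$ require reassigning jobs. The *migration* of a step is the total size of the jobs that change machines in that step. An algorithm has *migration factor* $\beta$ if this is at most $\beta$ times the size of the inserted or removed job. It has *amortized migration factor* $\beta$ if, on every finite sequence, its total migration is at most $\beta$ times the total size of all insertions and removals. An approximation scheme is *robust* if its factor depends only on $\varepsilon$.

For randomized algorithms, the sequence is fixed in advance and migration is measured in expectation. We require the competitive ratio to hold for every outcome.

*Related work.* Sanders, Sivadasan and Skutella [15] gave a robust scheme for makespan on identical machines with $\beta=2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}$, and asked whether a polynomial factor is possible. Deppert, Fischer, Mathwieser and Verschae [6] recently showed that deterministic algorithms without amortization need $\beta=2^{\Omega(1/\varepsilon)}$. For asymptotic bin packing, a polynomial factor is possible [11].

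Skutella and Verschae [16] treated both objectives on identical machines in the dynamic setting, with an exponential amortized factor. They also showed that covering needs amortization. Without it, the best ratio for a constant factor lies between $17/16$ and $4/3+\varepsilon$ [8].

On uniform machines, Westbrook [18] obtained ratio $8+\varepsilon$ for dynamic makespan. Maack [14] obtained $8/3+\varepsilon$ in the permanent setting, with amortized factor $O(1/\varepsilon)$. Verschae [17] and Maack [14] asked for robust schemes on uniform machines.

The closest work is that of Brinkop, Fischer and Jansen [5]. They handle both objectives in the dynamic setting with amortized factor $2^{O(\varepsilon^{-1}\log\varepsilon^{-1}\log\log\varepsilon^{-1})}$. They assume that the largest size $p_{\max}$ is known, and they allow an additive load error of $O(\varepsilon p_{\max})$. On a slow machine this error can exceed the entire optimal load. They ask whether it can be removed.

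### 1.1 Our contributions

Our main result is a robust efficient approximation scheme for the makespan with polynomial migration.

**Theorem 1.** *For every $\varepsilon\in(0,1/2]$, there is a randomized $(1+\varepsilon)$-competitive algorithm for permanent $Q||C_{\max}$ with amortized migration factor $O(\varepsilon^{-6}\log^6\varepsilon^{-1})$. Its expected run time per step is $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(|I|)$, where $|I|$ is the encoding length of the instance.*

The theorem uses randomization, the absence of departures, and amortization. A polynomial factor needs all three.

**Theorem 2.** *Regardless of its run time, a $(1+\varepsilon)$-competitive algorithm for $Q||C_{\max}$ has $\beta\ge 2^{\Omega(\varepsilon^{-1/100})}$ in each of the following cases:*

1. *the algorithm is deterministic, the setting is permanent, and $\beta$ is amortized;*
2. *the algorithm is randomized, the setting is dynamic, and $\beta$ is amortized;*
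3. *the algorithm is randomized, the setting is permanent, and $\beta$ is not amortized.*

For machine covering, we determine the best amortized factor up to a constant.

**Theorem 3.** *Every deterministic offline $\alpha$-approximation for $Q||C_{\min}$ yields a deterministic $(1+\varepsilon)\alpha$-competitive algorithm for permanent $Q||C_{\min}$ with amortized migration factor $38+36/\varepsilon$. Each step takes one offline call and polynomial additional time.*

With the offline PTAS of Azar and Epstein [2], this is a robust PTAS.

**Theorem 4.** *The following hold even for randomized algorithms.*

1. *Every $(1+\varepsilon)$-competitive algorithm for permanent $Q||C_{\min}$ has amortized migration factor $\Omega(1/\varepsilon)$.*
2. *For $m\ge2$ and $\alpha<m$, no $\alpha$-competitive algorithm for dynamic $Q||C_{\min}$ on $m$ machines has a finite amortized migration factor.*

In particular, the additive error of [5] cannot be removed for dynamic covering. Unlike those of [5], our positive results concern arrivals only, and they do not limit how much migration budget may be saved for a later step.

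The schemes in [5, 15, 16] bound the effect of one arrival through the sensitivity of an integer program, which is exponential. We use a different fact: for a fixed target makespan, arrivals only shrink the set of feasible ways to reserve space for large jobs. We give each such reservation a random score and always use the best one that is still feasible.

For this to be cheap, the description of a reservation must have few coordinates of each order of magnitude. We achieve this by grouping machines into blocks and disregarding blocks that are light compared with much faster machines. For covering, we show that every schedule can be replaced by one that is at least as good and close to a schedule that simply sorts the jobs.

*Organization of this paper.* Section 2 proves the lemma on random scores. Section 3 constructs the makespan algorithm for fixed machine capacities, and Section 4 derives Theorem 1. Section 5 treats covering, and Section 6 concludes. Appendix A proves the run time bound, and Appendix B proves Theorem 2.

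## 2 Preliminaries

### 2.1 Notation

We write $x^+=\max\{x,0\}$. For two schedules of the same jobs, $\operatorname{dist}(\sigma,\sigma')$ is the total size of the jobs on which they differ.

In Sections 3 and 4 and Appendix A, we assume that $1/\varepsilon\ge7$ is an integer and aim for ratio $1+O(\varepsilon)$. Rescaling $\varepsilon$ then gives Theorem 1. We put
$$\theta=1+\varepsilon,\qquad D=\lceil\log_\theta\varepsilon^{-1}\rceil=\Theta(\varepsilon^{-1}\log\varepsilon^{-1}),\qquad R=\theta^D\in[1/\varepsilon,2/\varepsilon].$$

A *Gumbel variable* is $-\ln e$, where $e$ is exponential with rate $1$. Denote its mean by $\gamma$. For independent exponentials with rates $a_1,\dots,a_k$, the minimum is exponential with rate $\sum_j a_j$, and it is attained at $i$ with probability $a_i/\sum_j a_j$. In particular, the maximum of $k$ independent Gumbel variables has mean $\gamma+\ln k$.

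### 2.2 Following a Shrinking Set of Solutions

The next lemma uses the follow-the-perturbed-leader rule [13]. Its estimate for a single coordinate is that of the shrinking dartboard algorithm [9]. The problem resembles nested convex body chasing [3], but our sets need not be convex.

Let $\mathcal B$ be a finite set of coordinates. Each $B\in\mathcal B$ has a weight $w_B>0$ and at most $Q$ possible values. Draw an independent Gumbel variable $\xi_{B,C}$ for each coordinate $B$ and value $C$. The *score* of a vector $y$ is
$$G(y)=\sum_{B}\sqrt{w_B}\;\xi_{B,y_B}.$$

**Lemma 5 (Stability of the leader).** *Let $K_1\supseteq\dots\supseteq K_n\ne\emptyset$ be fixed sets of vectors, and let $y_t$ maximize $G$ over $K_t$. The expected number of changes of coordinate $B$ in $y_1,\dots,y_n$ is at most*
$$\frac{\ln Q}{\sqrt{w_B}}\sum_{B'}\sqrt{w_{B'}}.$$

*Proof.* The maximizers are almost surely unique. Condition on the variables of all coordinates other than $B$. Let $f_t(C)$ be the largest contribution of these coordinates to $G(y)$ over all $y\in K_t$ with $y_B=C$, or $-\infty$ if there is no such $y$. Put
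$$a_t(C)=\exp\big(f_t(C)/\sqrt{w_B}\big),\qquad Z_t=\sum_Ca_t(C).$$
Since the sets are nested, $a_{t+1}(C)\le a_t(C)$.

Write $\xi_{B,C}=-\ln e_C$. Coordinate $B$ of $y_t$ is the value minimizing $e_C/a_t(C)$. The conditional mean of $G(y_t)$ is therefore $\sqrt{w_B}(\gamma+\ln Z_t)$.

For $C$ with $a_{t+1}(C)>0$, consider the event that $e_C/a_{t+1}(C)<e_{C'}/a_t(C')$ for all $C'\ne C$. On this event, $C$ is chosen at both times $t$ and $t+1$. Its probability is
$$\frac{a_{t+1}(C)}{a_{t+1}(C)+Z_t-a_t(C)}\ge\frac{a_{t+1}(C)}{Z_t}.$$
These events are disjoint, so coordinate $B$ changes with probability at most $1-Z_{t+1}/Z_t\le\ln Z_t-\ln Z_{t+1}$.

Summing over $t$ and removing the conditioning bounds the expected number of changes by $\mathbb E[G(y_1)-G(y_n)]/\sqrt{w_B}$. Maximizing each coordinate separately gives $\mathbb E\,G(y_1)\le(\gamma+\ln Q)\sum_{B'}\sqrt{w_{B'}}$. Comparing with a fixed element of $K_n$ gives $\mathbb E\,G(y_n)\ge\gamma\sum_{B'}\sqrt{w_{B'}}$. ∎

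## 3 Construction of the robust algorithm for fixed capacities

In this section the machines have capacities $c_1\ge\dots\ge c_m$ with sum $W$. All capacities and job sizes are integer powers of $\theta$. A job set is *feasible* if it has a schedule with load at most $c_i$ on every machine $i$.

**Proposition 6.** *Suppose that jobs arrive and the job set stays feasible. There is a randomized algorithm that keeps the load of every machine $i$ at most $(1+7\varepsilon)c_i$, with expected total migration $O(D^5W)$.*

A size $p$ is *small* on machine $i$ if $c_i\ge Rp$, in which case $p\le\varepsilon c_i$. Define
$$M(p)=\{i:c_i\ge Rp\},\qquad S(p)=\sum_{i\in M(p)}c_i.$$
The set $M(p)$ is a prefix of the machines, and $S$ is non-increasing.

A *configuration* for capacity $c$ is a multiset of sizes from $(c/R,c]$ with sum at most $c$. Its elements are called *slots*. There are $D$ sizes in this range, and a configuration has fewer than $R$ slots. We view it as a vector in $\mathbb N_0^D$. The number $Q$ of configurations is at most $(D+1)^R$, so $\ln Q=O(D)$.

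### 3.1 Blocks of machines

We first fix groups of machines that will always share a configuration. The proof combines the exchange argument of Eisenbrand and Shmonin [7] with repeated halving, similar to [12].

**Lemma 7 (Blocks).** *There is an integer $h=O(\varepsilon D^2)$ with the following property. Any $\mu$ machines of equal capacity can be partitioned into blocks whose cardinalities are powers of two, with at most $h+1$ blocks of each cardinality. For every assignment of configurations to these machines, some assignment that is constant on each block has the same vector sum.*

*Proof.* Choose $h=O(D\log(DR))=O(\varepsilon D^2)$ with $2^{h+1}>(h+2)((h+1)R+1)^D$.

Among the assignments with a given sum, take one with the fewest distinct configurations. Suppose that it uses at least $h+1$. By the choice of $h$, two distinct subsets of these have the same cardinality and the same sum. Delete their common elements. Repeatedly replace one copy of each member of the first subset by one copy of each member of the second. Eventually a configuration disappears, a contradiction. Hence at most $h$ distinct configurations are needed.

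Define the partition recursively. If $\mu\le h+1$, use singletons. Otherwise, let $r\in\{h,h+1\}$ have the parity of $\mu$. Take $r$ singletons, and double each block of the partition for $(\mu-r)/2$.

At most $h$ configurations have odd multiplicity, and their number has the parity of $\mu$. We can therefore give configurations to the $r$ singletons so that all remaining multiplicities are even. Halve them and continue by induction. ∎

Apply Lemma 7 to each capacity. A block $B$ of machines with capacity $c_B$ has *weight* $w_B=|B|c_B$. Put
$$\delta=\frac{\varepsilon}{2D(h+1)},\qquad N=\frac3\delta=O(D^3).$$
Call $B$ *active* if $w_B\ge\delta S(c_B)$.

**Lemma 8 (Few active blocks).** *For every $X>0$, at most $N$ active blocks have weight in $(X/2,X]$.*

*Proof.* Let $B$ be one of these blocks with the smallest capacity. The blocks inside $M(c_B)$ have total weight $S(c_B)\le X/\delta$, so at most $2/\delta$ of them have weight above $X/2$. Every other block in question has one of the $D$ capacities in $[c_B,Rc_B)$. Each capacity contributes at most $h+1$ blocks, and $D(h+1)\le1/\delta$. ∎

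It follows that the active blocks of weight at most $X$ have total weight at most $2NX$. Moreover, at most $\min\{N,2^{j+1}\}$ active blocks have weight in $(2^{-j-1}W,2^{-j}W]$. Summing over $j\ge0$ gives
$$\sum_{B\text{ active}}\sqrt{w_B}=O(\sqrt{NW}),\qquad \sum_{B\text{ active}}\sqrt{w_B}\,\ln\frac W{w_B}=O(\sqrt{NW}\log N).\tag{1}$$

### 3.2 Templates

Let $\nu_p$ be the current number of jobs of size $p$. For an assignment $y$ of configurations to machines, let $z_p(y)$ be the number of slots of size $p$. Let $\ell_i(y)$ be the total size of the slots on machine $i$. Define
$$H_q(y)=\sum_{p\ge q}p\,\big(\nu_p-z_p(y)\big)^++\sum_{i\in M(q)}\ell_i(y).$$
Thus $H_q(y)$ counts the slots on $M(q)$ and the jobs of size at least $q$ that have no slot.

A *template* assigns one configuration to each active block and the empty configuration to every other block. Put $\delta'=\varepsilon/(2N)$. For a template $y$, let $y^{(q)}$ be obtained by emptying all blocks of weight less than $\delta'S(q)$. We say that $y$ *admits* the current jobs if
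$$H_q(y^{(q)})\le(1+2\varepsilon)S(q)\qquad\text{for every }q\text{ with }\nu_q>0.\tag{2}$$
The truncation to $y^{(q)}$ is needed only for the run time.

**Lemma 9 (Admitting templates).** *Every feasible job set is admitted by some template. An arrival can only shrink the set of admitting templates. Every admitting template satisfies $H_q(y)\le(1+3\varepsilon)S(q)$ whenever $\nu_q>0$.*

*Proof.* The second claim holds because $H_q$ is non-decreasing in $\nu$.

Emptying a block changes $H_q$ by at most the weight of the block. The active blocks emptied in $y^{(q)}$ have total weight at most $2N\delta'S(q)=\varepsilon S(q)$. Hence
$$|H_q(y)-H_q(y^{(q)})|\le\varepsilon S(q).$$
This proves the third claim. For the first, it now suffices to find a template with $H_q(y)\le(1+\varepsilon)S(q)$ for all $q$.

Take a feasible schedule, and give each machine one slot for each of its jobs that is not small on it. Any remaining job of size at least $q$ lies on $M(q)$, so $H_q\le S(q)$. By Lemma 7, we can make this assignment constant on blocks without changing any $H_q$.

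Now empty each inactive block $B$. There are three cases.

- If $c_B<q$, then $H_q$ is unchanged.
- If $c_B\ge Rq$, then the second sum in $H_q$ falls by at least as much as the first rises.
- If $q\le c_B<Rq$, then $H_q$ rises by at most $w_B<\delta S(c_B)\le\delta S(q)$.

The last case involves $D$ capacities. For each of them, the blocks of weight below $\delta S(q)$ have total weight at most $2(h+1)\delta S(q)$. The total increase is at most $2D(h+1)\delta S(q)=\varepsilon S(q)$. ∎

We draw the scores of Section 2.2 once, with the active blocks as coordinates. At step $t$, the algorithm uses the admitting template $y_t$ of largest score. Appendix A shows how to compute it.

### 3.3 From templates to schedules

The algorithm keeps $\min\{\nu_p,z_p(y_t)\}$ jobs of size $p$ in slots of size $p$. The other jobs are *loose*. By Lemma 9, a loose job of size $p$ has $S(p)>0$.

The *rank* of a size $p$ with $S(p)>0$ is $\lfloor\log_\theta S(p)\rfloor$. Rank is non-increasing in $p$. Let $P_k$ be the shortest prefix of the machines with total capacity at least $\theta^k$. If $p$ has rank $k$, then
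$$P_k\subseteq M(p),\qquad S(p)\le\theta\sum_{i\in P_k}c_i.\tag{3}$$

Let $L_i^k$ be $\ell_i(y_t)$ plus the total size of the loose jobs of rank at most $k$ on machine $i$. The load of $i$ is at most $L_i^\infty$. Step $t$ proceeds as follows. As in [8, 14], a job may displace smaller jobs.

1. Remove all jobs from the blocks whose configuration has changed. These jobs and the new job are called *fresh*.
2. For each size $p$, fill empty slots of size $p$ as long as possible. Use fresh jobs first and loose jobs afterwards. The remaining fresh jobs are loose and unplaced.
3. While there is an unplaced job, take one of smallest rank $k$. Place it on a machine $i\in P_k$ with $L_i^k\le(1+5\varepsilon)c_i$. Then, while $L_i^\infty>(1+7\varepsilon)c_i$, evict a loose job of largest rank from $i$. Evicted jobs become unplaced.

**Lemma 10 (Correctness).** *The machine required in item 3 always exists, and item 3 places each job at most once per step. After each step, $L_i^\infty\le(1+7\varepsilon)c_i$ for all $i$.*

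*Proof.* Let $q$ be the smallest size of a loose job of rank at most $k$. Since a loose job of rank $k$ exists, $q$ has rank $k$. Lemma 9 and (3) give
$$\sum_{i\in P_k}L_i^k\le H_q(y_t)\le(1+3\varepsilon)\theta\sum_{i\in P_k}c_i\le(1+5\varepsilon)\sum_{i\in P_k}c_i.$$
So a suitable machine $i$ exists.

The job is small on $i$, so $L_i^k\le(1+6\varepsilon)c_i$ after it is placed. Hence only jobs of rank greater than $k$ are evicted, and no job is placed twice. The evictions enforce the bound on $L_i^\infty$. Items 1 and 2 preserve it, because $\ell_i$ changes only when machine $i$ is emptied. ∎

Over the whole sequence, let $F_k$ be the total size of the fresh jobs of rank $k$ that enter item 3. Let $E_k$ be the total size of the evicted jobs of rank $k$. Both count a job once for each occurrence.

**Lemma 11 (Evictions).** *For every $k$, we have $E_k\le\sum_{k'<k}F_{k'}$.*

*Proof.* Consider the potential $\Psi=\sum_i\big(L_i^k-(1+6\varepsilon)c_i\big)^+$, which is initially zero.

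Items 1 and 2 do not increase $\Psi$. Neither does placing a job of rank at least $k$. Placing a job of smaller rank increases $\Psi$ by at most the size of the job.

When a job of rank at most $k$ is evicted from $i$, we have $L_i^k=L_i^\infty>(1+7\varepsilon)c_i$. The job has size at most $\varepsilon c_i$, so $\Psi$ falls by exactly that size. Since $\Psi\ge0$,
$$\sum_{k'\le k}E_{k'}\le\sum_{k'<k}(F_{k'}+E_{k'}).$$
Cancelling the common terms proves the claim. ∎

### 3.4 Bounding the migration

*Proof of Proposition 6.* Lemma 10 gives the load bound.

A changed block $B$ held jobs of total size at most $2w_B$. A job that is not fresh can enter a slot only on a changed block, since no slot of its size was empty before the step. So item 2 migrates at most $3w_B$ per change of $B$.

By Lemma 11, the placements in item 3 have total size at most $\sum_k\sum_{k'\le k}F_{k'}$, where $k$ runs over the ranks that occur. We may therefore charge $p\,\kappa(p)$ each time a job of size $p$ is fresh, where $\kappa(p)$ is the number of distinct ranks of sizes at most $p$.

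There are $D$ sizes in $(p/R,p]$, and every $p'\le p/R$ has $S(p/R)\le S(p')\le W$. Thus
$$\kappa(p)\le D+2+\frac2\varepsilon\ln\frac{W}{S(p/R)}.$$
Here $S(p/R)$ is the total capacity of the machines with $c_i\ge p$.

*Arrivals.* Sort all jobs by non-increasing size, and let $V_j$ be the total size of the first $j$. Feasibility gives $V_j\le S(p_j/R)\le W$. Hence
$$\sum_jp_j\ln\frac W{S(p_j/R)}\le\sum_jp_j\ln\frac W{V_j}\le\int_0^W\ln\frac Wx\,dx=W.$$
Arrivals are therefore charged $O(DW)$ in total.

*Changed blocks.* A job removed from $B$ has $p\le c_B$, so $S(p/R)\ge w_B$. One change of $B$ thus costs $O\big(w_B(D+\varepsilon^{-1}\ln(W/w_B))\big)$, including item 2.

The sets of admitting templates are nested, non-empty and independent of the scores. By Lemma 5 and (1), the expected cost of all changes is
$$O\Big(\ln Q\cdot\sum_{B'}\sqrt{w_{B'}}\cdot\sum_B\sqrt{w_B}\Big(D+\frac1\varepsilon\ln\frac W{w_B}\Big)\Big)=O\big(D\cdot\sqrt{NW}\cdot D\sqrt{NW}\big)=O(D^5W).$$
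The sums run over active blocks, and we used $\varepsilon^{-1}\log N=O(D)$. ∎

## 4 Removing the Fixed Capacities

Two difficulties remain. The optimum grows over time, and the total capacity may be much larger than the total size of the jobs. We handle both by geometric guessing, in the spirit of [1].

*Proof of Theorem 1.* At each step, we run the offline scheme of Jansen [10]. It computes a $\theta$-approximate schedule for $Q||C_{\max}$ in time $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(|I|)$. Let $T$ be the smallest power of $\theta$ that is at least every makespan returned so far. Then $\mathrm{OPT}\le T\le\theta^2\mathrm{OPT}$. *Phase* $r$ consists of the steps with $T=\theta^r$.

*Old jobs.* In phase $r$, a job is *old* if it arrived in a phase $r'\le r-2D$, and *young* otherwise. When a job becomes old, we move it to its machine in the last offline schedule of phase $r'$. It stays there forever. Old jobs add at most
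$$\sum_{r'\le r-2D}\theta^{r'}\le\theta\varepsilon T$$
to any completion time.

*Young jobs.* Round their sizes up to powers of $\theta$. Let $c_i$ be $\theta Ts_i$ rounded up to a power of $\theta$. Within a phase, the set of young jobs grows and stays feasible for these capacities.

Let $V$ be the total rounded size of the young jobs, rounded up to a power of two. An *epoch* is a maximal part of a phase in which $V$ is constant. Phases and epochs depend only on the input.

If $c_1\ge V$, we keep all young jobs on machine $1$ throughout the epoch. Otherwise we use the shortest prefix of the machines with total capacity at least $2V$, or all machines if there is no such prefix. The capacity in use is $W\le3V$.

The young jobs are feasible on this prefix. To see this, take a feasible schedule that uses the smallest number $u$ of machines. We may assume that these are machines $1,\dots,u$. For $i<u$, the loads of $i$ and $i+1$ sum to more than $c_i$, since otherwise they could be merged. Hence $\sum_{i<u}c_i<2V$, and our prefix contains machine $u$.

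At the start of the epoch, we feed the current young jobs to a new copy of the algorithm of Proposition 6. We adopt its schedule at cost at most $V$ and follow it until the epoch ends.

*Guarantees.* The makespan is always at most $\big((1+7\varepsilon)\theta^2+\theta\varepsilon\big)T=(1+O(\varepsilon))\mathrm{OPT}$.

An epoch has expected migration $O(D^5V)$. Within a phase, $V$ at least doubles from one epoch to the next. So a phase costs $O(D^5)$ times the total size of the jobs that are young in it. Each job is young in at most $2D$ phases and is moved once more when it becomes old. The amortized factor is therefore $O(D^6)$. The run time follows from Appendix A. ∎

## 5 Robust $Q||C_{\min}$

### 5.1 The permanent setting

Arrivals never lower a completion time. It is therefore natural to recompute the schedule only when the optimum has grown by a factor $1+\varepsilon$, similar to the framework of [4]. The difficulty is that a huge job may cover a slow machine, and its size is then unrelated to the optimum. We must avoid moving such jobs at every recomputation.

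A *piece* is a set of jobs that are kept together. A piece of size $p$ has *class* $\lfloor\log_2p\rfloor$. A *sorted list* orders pieces by non-increasing class. Its schedule puts the piece at position $i$ on machine $\min\{i,m\}$. As in [8], treating similar sizes as interchangeable makes updates cheap.

**Lemma 12 (Updating a list).** *A piece of size $p$ can be inserted into a sorted list by moving other pieces of total size at most $2p$. It can be deleted by moving other pieces of total size at most $4p$.*

*Proof.* Let $k$ be its class. For an insertion, the new piece replaces the first piece of the next lower non-empty class. That piece does the same in turn, and the last one is appended. At most one piece of each class below $k$ moves, with total size at most $2^{k+1}\le2p$.

For a deletion, the last piece of class $k$ fills the gap. The last piece of the next lower non-empty class fills the new gap, and so on. The total size moved is at most $2^{k+2}\le4p$. ∎

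Let $s=\sum_is_i$.

**Lemma 13 (Good schedules near a sorted list).** *Let $\pi$ be the schedule of a sorted list of the individual jobs. Given any schedule of value $T>0$, we can compute in polynomial time a schedule $\sigma$ of value at least $T$ with $\operatorname{dist}(\sigma,\pi)\le18Ts$.*

*Proof.* Put $c_i=Ts_i$. On each machine $i$ of the given schedule, select an inclusion-minimal set of jobs of total size at least $c_i$. If this set has two or more jobs, its size is below $2c_i$, and we glue it into one piece. All other jobs remain single pieces. The glued jobs have total size at most $2Ts$.

Delete the glued jobs from the list and insert the glued pieces. By Lemma 12, and counting the glued jobs themselves, the new schedule is at distance at most $(4+2+1)\cdot2Ts=14Ts$ from $\pi$.

The machines can be covered by $m$ distinct pieces. Hence the $i$-th largest piece has size at least $c_i$, for every $i\le m$. Here we break ties in a fixed way. That piece has the same class as the piece at position $i$ of the list, say class $k$.

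If $c_i\le2^k$, any piece of this class covers machine $i$. Otherwise, we swap the $i$-th largest piece into position $i$. This moves two pieces, each of size below $2^{k+1}<2c_i$, and it does not undo an earlier swap. These swaps cost at most $4Ts$ in total, and afterwards every machine is covered. ∎

*Proof of Theorem 3.* Maintain an auxiliary sorted list of the individual jobs, with schedule $\pi$. Also maintain a value $T$, initially $0$.

When a job arrives, insert it into the list. In the real schedule, put it where $\pi$ does and move nothing else. Then run the offline algorithm. If its value $T'$ exceeds $(1+\varepsilon)T$, switch to the schedule given by Lemma 13 and set $T=T'$. The real schedule always has value at least $T\ge\mathrm{OPT}/((1+\varepsilon)\alpha)$.

Just before a switch, the real schedule is at distance at most $18Ts+2P'$ from $\pi$, where $P'$ is the total size that arrived since the previous switch. The switch therefore costs at most $18(T+T')s+2P'$.

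Let $P$ be the total size of all jobs. The values of $T$ grow by a factor of more than $1+\varepsilon$, and each satisfies $Ts\le P$. The total migration is thus at most $36(1+1/\varepsilon)P+2P$. ∎

### 5.2 Lower bounds

*Proof of Theorem 4.* (1) Let $g=1+2\varepsilon$, and let $m=\Theta(1/\varepsilon)$ be the largest even integer with $g^{2m}\le2$. In this proof, machine $i$ has speed $g^i$. Jobs $1,\dots,3m/2$ arrive in order, and job $j$ has size $g^j$.

Consider the moment after $m+t$ arrivals, where $0\le t\le m/2$. The optimum is at least $g^{2t}$. Indeed, we can give job $i+2t$ to machine $i$ for $i\le m-t$, and two of the first $2t$ jobs to each other machine. So the algorithm has value greater than $g^{2t-1}$.

No machine is empty, so at least $m-t$ machines hold exactly one job. If machine $i$ is one of them, its job has index at least $i+2t$. These machines must therefore be $1,\dots,m-t$. By downward induction on $i$, machine $i$ holds job $i+2t$.

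Each of the last $m/2$ arrivals thus moves at least $m/2-1$ jobs. All sizes lie in $[1,2]$, so the factor is $\Omega(m)$.

(2) Take one machine of speed $1$ and $m-1$ machines of speed $\eta$, where $1+m^2\eta<m/\alpha$. Insert $m$ jobs of size $1$. Then repeatedly insert and remove $m-1$ jobs of size $m\eta$.

Without these extra jobs, every machine must hold one unit job. With them, the optimum is at least $m$. A schedule with at most one unit job on the fast machine then has value at most $1+m^2\eta<m/\alpha$.

Every round therefore migrates a unit job, while its updates have total size at most $2m^2\eta$. Over many rounds, this forces $\beta\ge1/(2m^2\eta)$, and $\eta$ can be arbitrarily small. ∎

## 6 Conclusion

When jobs only arrive, both objectives on uniform machines admit robust approximation schemes with polynomial amortized migration. For covering, the best factor is $\Theta(1/\varepsilon)$, and departures rule out every ratio below $m$. For the makespan, randomization is necessary for a polynomial factor.

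We have not optimized the exponents in Theorems 1 and 2, and we leave the best exponent in Theorem 1 open. A second question is whether its migration bound can be made to hold with high probability. Finally, Lemma 5 assumes only that the feasible sets are nested. It may therefore apply to other objectives, such as general norms of the completion times.

## A Computing the Best Template Efficiently

**Lemma 14.** *The admitting template of largest score can be computed in expected time $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(|I|)$.*

*Proof.* We use dynamic programming and fix the configurations of the active blocks in order of non-increasing weight. Suppose that some initial blocks have been fixed and the next block has weight $X$. Call a size $q$ with $\nu_q>0$ *open* if $\delta'S(q)\le X$.

If $q$ is not open, then $y^{(q)}$ empties all remaining blocks. Constraint (2) for $q$ is then already decided, and we discard the partial templates that violate it. If no size is open, we keep only the best remaining partial template.

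Otherwise, let $q_0$ be the smallest open size. For every open $q$, the template $y^{(q)}$ retains all fixed blocks. Slots of size at least $Rq_0$ occur only in $M(q_0)$. Hence the open constraints depend on a partial template only through its *signature*, which consists of:

- the configurations of the fixed blocks in $M(q_0)$;
- the numbers $(\nu_p-z_p)^+$ for the $D$ sizes $p\in[q_0,Rq_0)$, where $z_p$ counts slots on fixed blocks.

The score is additive over blocks, so it suffices to keep the best partial template of each signature. It remains to count the signatures.

The first part involves at most $1/\delta'$ blocks, since each has weight at least $X$ and $S(q_0)\le X/\delta'$.

For the second part, recall that the remaining active blocks have total weight at most $2NX$. If $p(\nu_p-z_p)^+>(2/\delta'+2N)X$, no completion satisfies (2) for $q_0$, and we discard the partial template.

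A fixed block that can have slots of size $p$ has $c_B<Rp$. Its cardinality is thus a power of two greater than $X/(Rp)$. The number $z_p$ is a multiple of the smallest such cardinality. So $(\nu_p-z_p)^+$ takes at most $R(2/\delta'+2N)+2$ values.

There are therefore $Q^{1/\delta'}\operatorname{poly}(1/\varepsilon)^D=2^{\operatorname{poly}(1/\varepsilon)}$ signatures in each of at most $m$ stages. After the last stage, we check (2) directly and return the best template.

The Gumbel variables are sampled lazily. There are at most $Q^m$ partial templates per stage, and the score difference of any two has density at most $1/\min_B\sqrt{w_B}$. By a union bound, $\operatorname{poly}(|I|/\varepsilon)+O(b)$ bits of precision decide all comparisons with probability at least $1-2^{-b}$. The expected overhead is thus polynomial. ∎

## B Lower Bounds for $Q||C_{\max}$

We build an instance in which every near-optimal schedule encodes a string of $d$ bits. Changing the string moves a $1/\operatorname{poly}(d)$ fraction of the total size, and each string can be forbidden by inserting jobs.

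Encoding job types in digits and doubling the number of affected machines at each stage are also ingredients of the construction in [6]. Here the encoding has to survive across exponentially many scales of speed. The notation in this appendix is local.

### B.1 The instance

Let $d=\lfloor\varepsilon^{-1/100}\rfloor$ be sufficiently large. Put
$$u=\lceil30d\ln d\rceil,\qquad\rho=(1-1/d)^u\in[d^{-31},d^{-30}],\qquad A=2^{u-1}\ge8^d,\qquad L=2^d.$$
Then $A\rho\ge2$. Enumerate $\{0,1\}^d$ as $x^0,\dots,x^{L-1}$. A *wire* is a pair $w=(a,b)$ with $a\in\{1,\dots,d\}$ and $b\in\{0,1\}$. It *belongs to* a string $x$ if $x_a=b$.

*Regular jobs.* For each wire $w$, there are job types $(w,k,r)$ for $0\le k<L$ and $0\le r\le u$, and a type $(w,L,0)$. We call $k$ the *level* of the type.

Each level has at most $d^3$ types. Number them $e=1,2,\dots$, and give type $e$ the *label*
$$\Lambda+e+Ze^2+Z^2e^3\in[\Lambda,\tfrac54\Lambda),\qquad\text{where }Z=16d^9,\quad\Lambda=Z^3\le d^{28}.$$
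Within a level, a multiset of at most three labels is the only multiset with its sum. Indeed, four labels have a larger sum. For at most three labels, the base-$Z$ digits of the sum give their number and the first three power sums of their indices.

Type $(w,k,r)$ has $2^{\min\{r,u-1\}}A^k$ *light* jobs and equally many *heavy* jobs. A light job has size $\rho^k$ times its label. A heavy job is larger by
$$\Delta_{k,r}=\rho^{k+1}(1-1/d)^r/100.$$
Note that $\Delta_{k,u}=\Delta_{k+1,0}$.

*Triggers.* For $k<L$, *batch* $k$ consists of $A^{k+1}$ jobs of size $\tau_k=\rho^{k+1}/2$, called triggers.

*Machines.* Each machine has *intended* job types, divided into inputs and outputs. Its speed is the sum of their light sizes plus its *room*. The machines form the following groups, for all bits $a$, wires $w$ and levels $k<L$.

| Group | Level | Machines | Inputs | Outputs | Room |
|---|---|---|---|---|---|
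| source | $0$ | $1$ | none | $((a,0),0,0)$, $((a,1),0,0)$ | $\Delta_{0,0}$ |
| relay, $0\le r\le u-2$ | $k$ | $2^rA^k$ | $(w,k,r)$ | $(w,k,r+1)$ twice | $2\Delta_{k,r+1}$ |
| relay, $r=u-1$ | $k$ | $A^{k+1}$ | $(w,k,u-1)$ | $(w,k,u)$, $(w,k+1,0)$ | $2\Delta_{k,u}$ |
| tester | $k$ | $A^{k+1}$ | $(w,k,u)$ | none | $\tau_k$ if $w$ belongs to $x^k$, else $\Delta_{k,u}$ |
| sink | $L$ | $A^L$ | $((a,0),L,0)$, $((a,1),L,0)$ | none | $\Delta_{L,0}$ |

A type with $\mu$ light jobs occurs $\mu$ times as an output. It is also an input of each machine in one group of $\mu$ machines.

Since $A\rho\ge2$, the machines of levels at most $k$ have total speed at most $\operatorname{poly}(d)A^{k+1}\rho^k$. All machines together have total speed at most $\operatorname{poly}(d)(A\rho)^L$.

**Lemma 15 (Feasibility).** *If the jobs of some batch $k$ are all absent, then $\mathrm{OPT}\le1$.*

*Proof.* On the wires belonging to $x^k$, use heavy jobs as inputs and light jobs as outputs. On the other wires, do the opposite. Every source and sink gets one heavy job. Every relay gets either a heavy input or two heavy outputs. These fit because $\Delta_{k',r}\le2\Delta_{k',r+1}$. Every tester has room for a heavy input.

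For $k'\ne k$, some wire belongs to $x^{k'}$ but not to $x^k$. Its testers of level $k'$ have light inputs, and each takes one trigger of batch $k'$. ∎

### B.2 The structure of near-optimal schedules

Fix a schedule of makespan at most $1+\varepsilon$ that contains all regular jobs. The *capacity* of a machine is $1+\varepsilon$ times its speed. Using $\varepsilon\le d^{-100}$ and $\Lambda\rho\le d^{-2}$, a machine of level $k$ has the following properties.

- **(a)** Its capacity is at most $4\Lambda\rho^k<\rho^{k-1}/2$. So it holds no regular job of level below $k$ and no trigger of a batch below $k-1$.
- **(b)** After subtracting the light sizes of its intended types of level $k$, less than $\rho^k/2$ of its capacity remains.
- **(c)** After subtracting the light sizes of all its intended types, less than $\rho^{k+1}$ remains. Less than $\tau_k$ remains unless it is a tester with room $\tau_k$.
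- **(d)** Its capacity exceeds its speed by at most $4d^{-72}\rho^k<\Delta_{k,u}/d$.

Call a machine *$k$-wrong* if the multiset of types of its regular jobs of level $k$ is not the intended one. A machine of level $k$ is *proper* if it is neither $k$-wrong nor $(k+1)$-wrong.

**Lemma 16 (Most machines are proper).** *The number $C_k$ of $k$-wrong machines is at most $\operatorname{poly}(d)A^{k-1}$. In each group, the fraction of improper machines is at most $\eta=\operatorname{poly}(d)/A$.*

*Proof.* For each machine, compare the sum of the labels of its level-$k$ jobs with the intended sum. These integers differ exactly when the machine is $k$-wrong, and their totals over all machines agree. So $C_k$ is at most twice the total excess of actual over intended sums.

By (a) and (b), machines of level at least $k$ have no excess. By (c), a machine of level $k-1$ has no excess unless it is $(k-1)$-wrong. In that case its excess is at most $4\Lambda/\rho$. The total excess on levels at most $k-2$ is bounded by their capacity divided by $\rho^k$.

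Hence $C_0=0$ and $C_k\le P\cdot(C_{k-1}+A^{k-1})$, for some $P=\operatorname{poly}(d)$ independent of $k$. Since $A\ge2P$, induction gives $C_k\le2PA^{k-1}$.

A group of level $k$ has at least $A^k$ machines. By (c), a machine of level $k$ that is not $k$-wrong can be $(k+1)$-wrong only if it has an intended type of level $k+1$. Such groups have $A^{k+1}$ machines. Thus $\eta=4P/A$ suffices. ∎

In particular, all sources are proper. Call a wire $w$ *on* if its source holds the light job of type $(w,0,0)$.

**Lemma 17 (States).** *The wires that are on are exactly those belonging to one string, called the state of the schedule. If all of batch $k$ is present, the state is not $x^k$. Two schedules with different states differ on regular jobs of total size at least $(A\rho)^L$.*

*Proof.* Suppose that a fraction $f$ of the light jobs of some type are outputs of proper machines. Consider the group that has this type as an input. At most a fraction $1-f$ of its machines hold a light job of that type. So at least a fraction $f-\eta$ are proper and hold a heavy one.

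A proper relay with a heavy input has two light outputs. Otherwise its load would exceed its speed by at least $\Delta_{k,r}-\Delta_{k,r+1}=\Delta_{k,r}/d$, contradicting (d). The argument therefore continues with the fraction $f-\eta$ for each output type.

Consequently, if $w$ is on, then in every group with an input on $w$, all but a fraction
$$\zeta=(uL+1)\eta\le\operatorname{poly}(d)\,4^{-d}$$
of the machines are proper and have a heavy input on $w$.

By (d), a source cannot hold two heavy outputs, and a proper sink cannot hold two heavy inputs. Since $\zeta<1/2$, exactly one of $(a,0)$ and $(a,1)$ is on for each $a$. This proves the first claim.

Now suppose that the state is $x^k$. We count the triggers of batch $k$ in the schedule.

- Machines of levels below $k$ hold at most $\operatorname{poly}(d)A^k$ of them, by their total capacity.
- By (c) and (d), a machine of level $k$ holds one only if it is improper, or is a tester with a light input on a wire that is on.
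- By (b), a machine of level $k+1$ holds one only if it is $(k+1)$-wrong.
- By (a), machines of higher levels hold none.

A machine of level $k$ or $k+1$ holds at most $\operatorname{poly}(d)$ of these triggers. Their number is therefore at most
$$\operatorname{poly}(d)\big(A^k+C_k+C_{k+1}+d\zeta A^{k+1}\big)<A^{k+1}.$$
So batch $k$ is not fully present.

Finally, suppose that two states differ in bit $a$. At least half of the $A^L$ sinks of this bit are proper in both schedules and have their heavy input on a different wire in each. Each such sink loses a job of size at least $\Lambda\rho^L\ge2\rho^L$. ∎

### B.3 Proof of Theorem 2

In each sequence below, some batch is absent at every step. By Lemma 15, the algorithm always has makespan at most $1+\varepsilon$. We first insert all regular jobs.

(1) Repeat the following $L-1$ times: if the current state is $x^k$, insert batch $k$. By Lemma 17, this batch has not been inserted before, and it forces migration at least $(A\rho)^L$. The total size of all jobs is at most the total speed, which is at most $\operatorname{poly}(d)(A\rho)^L$. Hence
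$$\beta\ge\frac{2^d-1}{\operatorname{poly}(d)}=2^{\Omega(d)}.$$

For the other two cases, we also insert batches $2,\dots,L-1$. The state is then $x^0$ or $x^1$. Batches $0$ and $1$ each have total size at most $A^2$.

(2) Repeatedly insert batch $0$, remove it, insert batch $1$, and remove it. Each round has updates of total size at most $4A^2$ and forces a change of state.

(3) One of the two states has probability at least $1/2$. Insert its batch. The expected migration during these insertions is at least $(A\rho)^L/2$.

In both cases $\beta\ge(A\rho)^L/(4A^2)\ge2^d$. Since $d=\lfloor\varepsilon^{-1/100}\rfloor$, the theorem follows. ∎
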